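# ON THE MERTON PROBLEM WITH TRANSACTION COSTS FOR A SPECTRALLY NEGATIVE LÉVY PROCESS

Claude

*Autonomous unpublished manuscript*

**Abstract.** An investor with constant relative risk aversion pays proportional costs to trade a stock whose logarithm is a spectrally negative Lévy process. We solve both the Davis–Norman consumption problem and the long-run problem of Dumas and Luciano. The results hold for every spread and every risk aversion, provided that the frictionless optimal stock weight lies in $(0,1)$. No Gaussian component is needed, and the Lévy measure may be infinite or singular. The long-run trading boundaries and optimal rate are given explicitly in terms of a scale function. With consumption they are read off from a scalar Volterra equation. We also obtain an explicit necessary and sufficient condition for the consumption problem to be well posed.

## 1. Introduction

In Merton's portfolio problem [17] the price of the stock is a geometric Brownian motion,

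$$dS_t=S_t(\mu\,dt+\sigma\,dB_t),\tag{1.1}$$

and it is optimal to hold a constant fraction of wealth in the stock. Under proportional transaction costs this policy is infinitely expensive. Magill and Constantinides [16] argued that the investor should instead trade just enough to keep the fraction in an interval. For utility from consumption this was proved by Davis and Norman [6] and Shreve and Soner [19]. Choi, Sîrbu and Žitković [5] and Hobson, Tse and Zhu [11] later determined exactly when the value is finite. For long-run utility of wealth, explicit solutions were found by Taksar, Klass and Assaf [20], Dumas and Luciano [8] and Gerhold et al. [10].

The model (1.1) has no crashes, and less is known once prices jump. Framstad, Øksendal and Sulem [9] show, under additional conditions, that the no-trade region of a jump-diffusion is again a wedge. Benth, Karlsen and Reikvam [3] and De Vallière, Kabanov and Lépinette [7] characterize the value function as a viscosity solution. Lépinette and Tran [15] identify an optimal strategy in a two-asset model, and Jelito and Stettner [12] study a long-run criterion through its Bellman equation. To our knowledge, neither the explicit solutions of [8, 10, 20] nor the exact well-posedness criterion of [5, 11] has been obtained for Lévy models with jumps. Those results rest on reductions to ordinary differential equations, which are not available for a general nonlocal generator.

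We supply these results for prices without upward jumps, when the frictionless investor neither borrows nor sells short. Upward jumps and leveraged optima are not treated.

In Section 3 we use scale functions to construct a family of candidate value functions that covers both problems. As in [11], a candidate is started at a buying boundary, and this determines the spread to which it belongs. In Section 4 we prove that the candidates satisfy the variational inequality and that the spread depends continuously on the parameters. The main results, Theorems 1 and 2, are in Section 5. Section 6 gives examples, including a pure-jump model solved in elementary functions, and the asymptotics for small spreads.

## 2. Problem setting

Let $X$ be a nondeterministic Lévy process with no positive jumps and $X_0=0$, relative to a filtration satisfying the usual conditions. We write its generator as

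$$\Gamma h(z)=\tfrac{\sigma^2}{2}h''(z)+\big(\mu-\tfrac{\sigma^2}{2}\big)h'(z)+\int\big[h(z+\xi)-h(z)-(e^\xi-1)h'(z)\big]\nu(d\xi),$$

where $\nu$ is the Lévy measure on $(-\infty,0)$. Thus $\mathbf E[e^{X_t}]=e^{\mu t}$.

The stock is bought at the price $S_t=e^{X_t}$ and sold at $(1-\varepsilon)S_t$, where $0<\varepsilon<1$. All amounts are discounted, so that cash earns no interest.

A strategy consists of a progressively measurable consumption rate $c\ge0$ and nondecreasing adapted càdlàg processes $L,M$ of purchases and sales, with $L_{0-}=M_{0-}=0$. The cash $x_t$ and the stock position $y_t$ satisfy

$$dx_t=-c_t\,dt-dL_t+(1-\varepsilon)\,dM_t,\qquad dy_t=y_{t-}\frac{dS_t}{S_{t-}}+dL_t-dM_t.\tag{2.1}$$

The liquidation value of a position is $\ell(x,y)=x+\min\{y,(1-\varepsilon)y\}$. We start from $(x_{0-},y_{0-})=(x,y)$ with $\ell(x,y)>0$. A strategy is admissible if $\ell_t=\ell(x_t,y_t)\ge0$ for all $t$. Borrowing and short sales are therefore allowed.

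Let $\gamma>0$ and $p=1-\gamma$, and put $u(c)=(c^p-1)/p$, read as $\log c$ if $p=0$. The *consumption problem* with discount rate $\delta>0$ is

$$v_*(x,y)=\sup\mathbf E\int_0^\infty e^{-\delta t}u(c_t)\,dt.\tag{2.2}$$

The expectation is taken to be $-\infty$ if the negative part of the integrand is not integrable. The problem is *well posed* if $v_*<\infty$.

In the *long-run problem* there is no consumption, and the objective is

$$\beta_*=\sup\ \liminf_{T\to\infty}\frac1T\log\mathrm{CE}_T,\qquad \mathrm{CE}_T=u^{-1}\big(\mathbf E[u(\ell_T)]\big).\tag{2.3}$$

Both suprema are over admissible strategies.

Without costs, a constant stock weight $\pi<1$ earns the rate

$$G(\pi)=\mu\pi-\tfrac12\gamma\sigma^2\pi^2+\int\big[u(1+\pi(e^\xi-1))-\pi(e^\xi-1)\big]\nu(d\xi).$$

The function $G$ is smooth on $(-\infty,1)$, with $G(0)=0$ and $G''<0$. Our only assumption on $X$ beyond those above is that

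$$G'(\hat\pi)=0\quad\text{for some }\hat\pi\in(0,1).\tag{2.4}$$

Equivalently, $\mu>0$ and $G'(1-)<0$. We write $\pi(z)=e^z/(1+e^z)$ and define $\hat z$ by $\pi(\hat z)=\hat\pi$.

The *barrier strategy* at levels $a<b$ makes the smallest purchases and sales that keep $\log(y_t/x_t)$ in $[a,b]$. It is constructed in Section 5.3.

## 3. Candidate value functions

### 3.1. Scale functions

Let $\psi(\theta)=\log\mathbf E[e^{\theta X_1}]$. By (2.4) the paths of $X$ are not monotone. We use the following facts from [14], Chapter 8.

There is a function $W$, zero on $(-\infty,0)$ and continuous and strictly increasing on $[0,\infty)$, whose Laplace transform is $1/\psi(\theta)$ for large $\theta$. If $X$ has bounded variation and drift $\mathrm d$, then $\mathrm d>0$ and $W(0)=1/\mathrm d$. Otherwise $W(0)=0$. If $\sigma>0$, then $W(t)\sim2t/\sigma^2$ as $t\downarrow0$. For real $q$, the function

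$$W^{(q)}=\sum_{n\ge0}q^nW^{*(n+1)}$$

has Laplace transform $1/(\psi(\theta)-q)$ for large $\theta$, and $W^{(q)}(t)\sim W(t)$ as $t\downarrow 0$.

For $K\ge0$ let $W_K$ be the function $W$ of the process $X_t+Kt$. Its Stieltjes measure $dW_K$ includes the atom at zero. Then

$$\int e^{-\theta t}\,dW_K(t)=\frac{\theta}{\psi(\theta)+K\theta},\qquad KW_K(0)<1.\tag{3.1}$$

Let $\mathcal C$ denote the functions on an interval $(-\infty,\omega)$ that are bounded near $-\infty$ and have a locally Lipschitz derivative. For $h\in\mathcal C$ the function $\Gamma h-\frac{\sigma^2}2h''$ is continuous.

**LEMMA 1.** *Let $\phi\in\mathcal C$ and a locally bounded measurable function $F$ both vanish on $(-\infty,z_0]$. Then $(\Gamma-q)\phi=F$ a.e. if and only if $\phi=W^{(q)}*F$.*

PROOF. Fix $z_1<\omega$, and multiply $\phi$ by a smooth cutoff that equals one on $(-\infty,z_1]$ and vanishes near $\omega$. Since there are no positive jumps, this leaves $\Gamma\phi$ unchanged on $(-\infty,z_1)$. Now $\Gamma\phi$ is bounded, and its Laplace transform is $\psi$ times that of $\phi$. Hence $\phi=W^{(q)}*(\Gamma-q)\phi$, which gives one implication.

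The other follows from Titchmarsh's convolution theorem, because $W^{(q)}>0$ on a right neighbourhood of zero. □

### 3.2. A Volterra equation

Fix parameters $a\le\hat z$ and $k\ge0$. They will be the buying level and the ratio of consumption to wealth at that level. Set

$$\beta=G(\pi(a))-k,\qquad q=p\beta+k=pG(\pi(a))+\gamma k.\tag{3.2}$$

Let $\tilde u(m)=\sup_{c>0}\{u(c)-cm\}$, so that $\tilde u'(m)=-m^{-1/\gamma}$. For a function $V(x,y)$ define

$$\begin{aligned}
\mathcal LV&=\mu yV_y+\tfrac{\sigma^2}2y^2V_{yy}+\int\big[V(x,ye^\xi)-V-y(e^\xi-1)V_y\big]\nu(d\xi),\\
\mathcal HV&=\mathcal LV-qV-\beta+k\tilde u(V_x).
\end{aligned}$$

Up to normalization, $\mathcal HV=0$ is the Bellman equation in the no-trade region. It belongs to (2.3) if $k=0$, and to (2.2) if $k>0$ and $q=\delta$.

Suppose that $V=u(f)$ with $f$ homogeneous of degree one. Then $\mathcal HV$ is homogeneous of degree $p$. With $h(z)=V(1,e^z)$, we have at the point $(1,e^z)$

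$$V_x=A_h:=1+ph-h',\qquad V_y=e^{-z}h',\qquad \mathcal HV=\Gamma h-qh-\beta+k\tilde u(A_h).$$

For $V=u(x+y)$ and $x>0$, direct substitution gives

$$\mathcal HV=(x+y)^p\Big[G\Big(\frac y{x+y}\Big)-G(\pi(a))\Big].\tag{3.3}$$

Accordingly, put

$$g(z)=u(1+e^z),\qquad r(z)=(1+e^z)^p\big[G(\pi(z))-G(\pi(a))\big].$$

We seek $h\in\mathcal C$ with $A_h>0$, equal to $g$ on $(-\infty,a]$, such that

$$\Gamma h-qh-\beta+k\tilde u(A_h)=0\quad\text{a.e. on }(a,\omega).\tag{3.4}$$

By Lemma 1 this is equivalent to

$$h(z)=g(z)-\int_a^zW^{(q)}(z-t)\Big\{r(t)+k\big[\tilde u(A_h(t))-\tilde u(A_g(t))\big]\Big\}dt.\tag{3.5}$$

For $k=0$ the right-hand side does not involve $h$. It is then a Gerber–Shiu function of the kind studied in [2].

**LEMMA 2.** *There is a unique maximal solution $h$, defined on $(-\infty,\omega)$ with $\omega>a$. It has the following properties.*

(i) *If $\omega<\infty$, then $\inf A_h=0$.*

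(ii) *If $\sigma>0$, then $h$ is $C^2$.*

(iii) *If $(a_n,k_n)\to(a,k)$ and $z_1<\omega$, then $z_1<\omega_n$ for large $n$, and $(h_n,h_n')\to(h,h')$ uniformly on $(-\infty,z_1]$.*

PROOF. Fix $z_1>a$ and $0<m<A_g(z_1)$, noting that $A_g(z)=(1+e^z)^{-\gamma}$ is decreasing. Let $\tilde u_m$ be a nonincreasing $C^1$ function on $\mathbb R$ with bounded derivative that equals $\tilde u$ on $[m,\infty)$. Take $K>k\sup|\tilde u_m'|$.

With $\tilde u_m$ in place of $\tilde u$, the equation for $\phi=h-g$ reads $\Gamma\phi+K\phi'=F(z,\phi,\phi')$, where

$$F=K\phi'+q\phi-k\big[\tilde u_m(A_g+p\phi-\phi')-\tilde u_m(A_g)\big]-r\mathbf 1_{(a,\infty)}.$$

Here $0\le\partial F/\partial\phi'\le K$ and $|\partial F/\partial\phi|\le C$ for some constant $C$. Since $r(a)=0$, the function $F$ is also uniformly Lipschitz in $z\le z_1$. By Lemma 1, applied to $X_t+Kt$, the equation is equivalent to

$$\phi'=dW_K*F(\cdot,\phi,\phi'),\qquad \phi(z)=\int_{-\infty}^z\phi'(t)\,dt.$$

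Fix $a_0<a$. Consider continuous functions $\phi'$ on $(-\infty,z_1]$ that vanish to the left of $a_0$, with norm $\sup e^{-\theta z}|\phi'(z)|$. By (3.1), the right-hand side defines a map with Lipschitz constant at most

$$\frac{K\theta+C}{K\theta+\psi(\theta)},$$

which is less than one for large $\theta$. So there is a unique fixed point. It vanishes on $(-\infty,a]$, because the map preserves this property. It depends continuously on $(a,k)$, because the contraction is locally uniform in these parameters.

The translate $\phi'(\cdot-\eta)$ is the fixed point for the translated $F$, so it differs from $\phi'$ by $O(\eta)$. Thus $\phi'$ is Lipschitz.

The modified and original equations agree as long as $A_h>m$. Letting $m\downarrow0$ and $z_1\uparrow\infty$ gives existence, uniqueness, (i) and (iii). If $\sigma>0$, the equation expresses $\phi''$ as a continuous function, which gives (ii). □

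### 3.3. The marginal price

The marginal value of stock in terms of cash is $V_y/V_x$, that is,

$$s(z)=\frac{e^{-z}h'(z)}{A_h(z)}.$$

It equals one for $z\le a$. We define the selling level and the spread of the candidate by

$$\begin{aligned}
b&=\sup\{z<\omega:\ s\text{ is positive and nonincreasing on }(-\infty,z]\},\\
\Lambda(a,k)&=1-s(b-).
\end{aligned}\tag{3.6}$$

For $z<b$ we have $1+ph=A_h(1+se^z)>0$. Hence $f_1=u^{-1}(h)$ is well defined there, and

$$A_h=\frac{f_1^p}{1+se^z},\qquad w:=(\log f_1)'=\frac{se^z}{1+se^z}\in(0,1).\tag{3.7}$$

It follows that

$$\Big(\log\frac{1+se^z}{f_1}\Big)'=\frac{s'e^z}{1+se^z}\le0\quad\text{a.e. on }(-\infty,b).\tag{3.8}$$

**LEMMA 3.** *If $\Lambda(a,k)<1$, then $b<\omega$. In particular, $b$ is finite.*

PROOF. If $b=\omega<\infty$, then (3.7) bounds $A_h$ away from zero, contrary to Lemma 2(i).

Suppose then that $b=\infty$, and let $\zeta=s(\infty)>0$. Put $I(z,\xi)=u(f_1(z+\xi)/f_1(z))$. Dividing (3.4) by $f_1^p$ gives, for any $m>0$,

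$$Q(z)+\int_{\xi\le-m}I(z,\xi)\,\nu(d\xi)+k\big[u(\rho)-\rho^p\big]=\beta,$$

where $\rho=A_h^{-1/\gamma}/f_1$ and

$$Q=\tfrac{\sigma^2}2(w'+pw^2)+\big(\mu-\tfrac{\sigma^2}2\big)w+\int\big[I(z,\xi)\mathbf 1_{\{\xi>-m\}}-(e^\xi-1)w\big]\nu(d\xi).$$

The function $u(\rho)-\rho^p$ increases with $\rho$, and $\rho^\gamma=(1+se^z)/f_1$ is nonincreasing by (3.8). Take $m$ with $e^{-m}\le\zeta$. For $\xi\le-m$ we then have $w(z+\xi)\le w(z)$, so $I(\cdot,\xi)$ is nonincreasing. Therefore $Q$ agrees a.e. with a nondecreasing function.

Now let $\chi=1-w$, so that $\chi(z)\sim e^{-z}/\zeta$ as $z\to\infty$. Since

$$\log\frac{f_1(z+\xi)}{f_1(z)}=\xi+\int_\xi^0\chi(z+t)\,dt,$$

Taylor's formula gives $Q=Q_\infty+\mathcal A\chi+O(e^{-2z})$. Here $Q_\infty$ is a constant and

$$\begin{aligned}
\mathcal A\chi={}&-\tfrac{\sigma^2}2(\chi'+2p\chi)-\big(\mu-\tfrac{\sigma^2}2\big)\chi\\
&+\int\Big[\mathbf 1_{\{\xi>-m\}}e^{p\xi}\int_\xi^0\chi(z+t)\,dt+(e^\xi-1)\chi(z)\Big]\nu(d\xi).
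\end{aligned}$$

The operator $\mathcal A$ is convolution with a compactly supported distribution. Also, $\zeta e^n\chi(z+n)\to e^{-z}$ locally uniformly as $n\to\infty$. So the nondecreasing functions $\zeta e^n(Q(z+n)-Q_\infty)$ converge as distributions to $\mathcal Ae^{-z}=c_me^{-z}$, where

$$c_m=-\mu+\gamma\sigma^2+\int(1-e^\xi)\big[e^{-\gamma\xi}\mathbf 1_{\{\xi>-m\}}-1\big]\nu(d\xi).$$

The limit must be nondecreasing, so $c_m\le0$ for all large $m$. But $c_m\uparrow-G'(1-)>0$ as $m\to\infty$, a contradiction. □

## 4. The selling barrier

Let $z_0\in[a,b]$ with $z_0<\omega$ and $\zeta=s(z_0)>0$. On the cone $\mathcal S_\zeta=\{x+\min(y,\zeta y)>0\}$ define

$$f(x,y)=\begin{cases}x+y,&y\le e^ax,\\ x\,u^{-1}\big(h(\log(y/x))\big),&e^ax\le y\le e^{z_0}x,\\[2pt] \dfrac{u^{-1}(h(z_0))}{1+\zeta e^{z_0}}\,(x+\zeta y),&y\ge e^{z_0}x.\end{cases}\tag{4.1}$$

We call $V=u(f)$ the candidate *pasted at $z_0$*. We set $V=u(0+)$ on the boundary of the cone and $V=-\infty$ outside its closure.

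By (3.7), $f$ has a locally Lipschitz gradient. By (3.8), $f_x(1,y)$ is nondecreasing in $y$. Euler's relation $xf_{xy}+yf_{yy}=0$ then gives $f_{yy}\le0$ a.e. As $f$ is homogeneous, and linear in the two outer sectors, both $f$ and $V$ are concave. Moreover,

$$0<\zeta V_x\le V_y\le V_x,\qquad x+\min(y,\zeta y)\le f(x,y)\le x+y.\tag{4.2}$$

The lower bound for $f$ holds because liquidation does not increase $f$. The upper bound is the tangent plane at $(1,0)$.

By homogeneity, the sign of $\mathcal HV$ in the third sector is that of

$$R(y)=\mathcal HV(1-\zeta y,y),\qquad y>y_0:=\frac{e^{z_0}}{1+\zeta e^{z_0}}.$$

We show that $R$ is concave, so that its sign is decided at the barrier. This technique is used for a dividend problem by Avram, Palmowski and Pistorius ([1], Lemma 5).

**LEMMA 4.** *The function $R$ is concave, with values in $[-\infty,\infty)$, and $R(y_0+)\ge0$. Furthermore:*

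(i) *If $R$ takes a positive value, then $s$ is strictly decreasing on a right neighbourhood of $z_0$.*

(ii) *If $R\le0$ on $(y_0,1/\zeta)$, then $s(b-)=\zeta$.*

PROOF. On the half-line in question, $V,V_x,V_y$ and $V_{yy}\le0$ are constant. Each map $y\mapsto V(1-\zeta y,ye^\xi)$ is concave. Hence $R$ is concave. It is finite for $y<1/\zeta$.

Put $\bar h(z)=V(1,e^z)$ and $\phi=h-\bar h$. For $z>z_0$ let

$$\bar r(z)=\mathcal HV(1,e^z)=(1+\zeta e^z)^pR\Big(\frac{e^z}{1+\zeta e^z}\Big).$$

The function $\phi\in\mathcal C$ vanishes on $(-\infty,z_0]$. For $z\ge z_0$ we have $e^{-z}\bar h'=\zeta A_{\bar h}$, and therefore

$$s-\zeta=\frac{(e^{-z}+\zeta)\phi'-\zeta p\phi}{A_h},\qquad s'=\frac{e^{-z}+\zeta}{A_h}\,\phi''+O(|\phi|+|\phi'|)\ \text{ a.e.}\tag{4.3}$$

If $\sigma=0$, then $\bar r(z_0+)=0$ by continuity of $\Gamma\bar h$. If $\sigma>0$, then $s$ is $C^1$ with $s'(z_0)\le0$, and

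$$\bar r(z_0+)=-\tfrac{\sigma^2}2\phi''(z_0+)\ge0.\tag{4.4}$$

Strict inequality in (4.4) means that $s'(z_0)<0$. In that case (i) holds and the hypothesis of (ii) fails. So we may assume from now on that $R(y_0+)=0$.

Take $K>kA_h(z_0)^{-1/\gamma}$. We work on $J=(z_0,z_0+\eta)$ and shrink $\eta$ as needed. By (3.1) we may assume that $KW_K(\eta)<1$. Subtracting the equations for $h$ and $\bar h$ and using Lemma 1, we get

$$\phi'=dW_K*F,\qquad F=-\bar r+K\phi'+q\phi-k\big[\tilde u(A_h)-\tilde u(A_{\bar h})\big]\ \text{ on }J,$$

with $F=0$ on $(-\infty,z_0]$. The function $F$ is absolutely continuous. Since $A_h-A_{\bar h}=p\phi-\phi'$, there are functions $\kappa_1,\kappa_2$ with values in $[0,K]$ such that, on $J$,

$$F=-\bar r+\kappa_1\phi'+O(|\phi|),\qquad F'=-\bar r'+\kappa_2\phi''+O(|\phi|+|\phi'|)\ \text{ a.e.}\tag{4.5}$$

The first identity and $KW_K(\eta)<1$ imply, for small $\eta$, that

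$$\sup_{[z_0,z]}|\phi'|\le C\,W_K(z-z_0)\sup_{(z_0,z]}|\bar r|,\qquad z\in J.\tag{4.6}$$

(i) By concavity, $R'$ is bounded below by a positive constant near $y_0$. So $\bar r'\ge2c$ a.e. on $J$ for some $c>0$. For small $\eta$, (4.5) then gives $F'\le-c+\kappa_2\phi''$.

Let $j$ be the essential supremum of $(\phi'')^+$ on $J$, which is finite. From $\phi''=dW_K*F'$ we get $j\le KW_K(\eta)j$, so $j=0$. Consequently $F'\le-c$, and

$$\phi''(z)\le-c\,W_K(z-z_0)\quad\text{a.e. on }J.$$

By (4.6), $|\phi|+|\phi'|=o(W_K(z-z_0))$ as $z\downarrow z_0$. Now (4.3) shows that $s'<0$ a.e. on a right neighbourhood of $z_0$.

(ii) Suppose that $s(b-)<\zeta$. On an interval starting at $z_0$ where $s=\zeta$, we have $h=\bar h$ by (3.7). Moving $z_0$ to the end of that interval does not change $V$. We may thus assume that $z_0<b$ and $s<\zeta$ on $(z_0,b)$. Then $\phi<0$ on $J$, again by (3.7).

On the other hand, $R$ is nonincreasing, since it is concave, $R(y_0+)=0$ and $R\le0$ near $y_0$. Hence $\sup_{(z_0,z]}|\bar r|\le2|\bar r(z)|$ on $J$. By (4.6), $|\phi(z)|\le C'\eta|\bar r(z)|$. For small $\eta$, (4.5) gives $F\ge\kappa_1\phi'$.

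So $j=\sup_J(\phi')^-$ satisfies $j\le KW_K(\eta)j$, and $j=0$. This yields $\phi\ge0$ on $J$, a contradiction. □

**PROPOSITION 1.** *Suppose that $\Lambda(a,k)<1$, and let $V$ be pasted at $b$. Then $\mathcal HV\le0$ on $\mathcal S_{s(b)}$, with equality for $e^ax\le y\le e^bx$. If $\sigma>0$, then $V$ is $C^2$.*

PROOF. Pasting at $b$ is possible by Lemma 3. Equality in the middle sector is (3.4).

A jump cannot leave the first sector, so (3.3) applies there. It gives $\mathcal HV\le0$, because $G$ increases up to $\pi(a)$.

In the third sector, $R\le0$ by Lemma 4(i) and the definition of $b$. In particular $R(y_0+)=0$. The last assertion now follows from (4.4) and Lemma 2(ii). □

**PROPOSITION 2.** *The function $\Lambda$ is continuous on $(-\infty,\hat z]\times[0,\infty)$. It vanishes exactly when $a=\hat z$.*

PROOF. For $z_0=a$ we have $R(y)=G(y)-G(\pi(a))$ on $(\pi(a),1)$. The second assertion therefore follows from Lemma 4.

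Let $(a_n,k_n)\to(a,k)$, and write $\Lambda_n$ and $\Lambda$ for the corresponding spreads.

We first show that $\limsup\Lambda_n\le\Lambda$, for which we may assume that $\Lambda<1$. By Lemma 3 and (3.6), there are $z'<z''$ arbitrarily close to $b$ with $s(z')<s(z'')$. By Lemma 2(iii), the same inequality holds for $s_n$ when $n$ is large, and then $b_n\le z''$. Hence

$$\liminf(1-\Lambda_n)\ge\min_{z\le z''}s(z).$$

The right-hand side tends to $1-\Lambda$ as $z''\to b$.

Next suppose that $\Lambda_n\to\Lambda'<\Lambda$ along a subsequence. Choose $z_1<b$ with $s(z_1)<1-\Lambda'$. Then $b_n<z_1$ for large $n$. Along a further subsequence, $b_n\to z_0\in[a,z_1]$ with $s(z_0)=1-\Lambda'>0$.

Let $V_n$ be pasted at $b_n$, and let $V$ be pasted at $z_0$. Fix $z>z_0$. The functions $t\mapsto V_n(1,e^t)$ converge to $V(1,e^t)$ uniformly on $(-\infty,z]$, and in $C^2$ near $z$. So the inequality of Proposition 1 passes to the limit, and $\mathcal HV(1,e^z)\le0$.

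Lemma 4(ii) now gives $\Lambda=\Lambda'$, a contradiction. □

## 5. Optimal strategies

### 5.1. The long-run problem

For $k=0$ the candidate is explicit. With $q=pG(\pi(a))$ and $z\ge a$,

$$h(z)=u(1+e^z)-\int_a^zW^{(q)}(z-t)(1+e^t)^p\big[G(\pi(t))-G(\pi(a))\big]dt.\tag{5.1}$$

When $\Lambda(a,0)<1$, the level $b$ is the point at which $s=e^{-z}h'/(1+ph-h')$ first ceases to be nonincreasing, and $\Lambda(a,0)=1-s(b)$.

**THEOREM 1.** *Assume (2.4). For each $\varepsilon\in(0,1)$, the equation $\Lambda(a,0)=\varepsilon$ has a unique root $a_*<\hat z$. Let $b_*$ be its selling level, and let $f$ be given by (4.1) with $z_0=b_*$. Then the barrier strategy at $a_*<b_*$ is optimal in (2.3), and*

$$\beta_*=G(\pi(a_*)).$$

*More precisely, for every $T>0$ all admissible strategies satisfy $\mathrm{CE}_T\le f(x,y)e^{\beta_*T}$, while the barrier strategy satisfies*

$$\mathrm{CE}_T\ge(1-\varepsilon)f(x,y)e^{\beta_*T}.\tag{5.2}$$

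### 5.2. The consumption problem

By (3.2), the requirement $q=\delta$ determines $k$ as

$$k(a)=\frac{\delta-pG(\pi(a))}{\gamma}.$$

**THEOREM 2.** *Assume (2.4), and let $\varepsilon\in(0,1)$ and $\delta>0$. Problem (2.2) is well posed if and only if*

$$\delta>p\beta_*.\tag{5.3}$$

*In that case there is a unique $a<\hat z$ with $k=k(a)>0$ and $\Lambda(a,k)=\varepsilon$. Let $V=u(f)$ be the corresponding candidate, pasted at its selling level $b$. The barrier strategy at $a<b$, with consumption rate*

$$c_t=k\,V_x(x_t,y_t)^{-1/\gamma},\tag{5.4}$$

*is optimal, and*

$$v_*=\begin{cases}\dfrac{k^{-\gamma}f^p}{p}-\dfrac1{p\delta},&p\ne0,\\[8pt] \dfrac{\log(\delta f)}{\delta}+\dfrac{G(\pi(a))-\delta}{\delta^2},&p=0.\end{cases}\tag{5.5}$$

REMARK. Condition (5.3) holds for every spread if $\delta\ge pG(\hat\pi)$, and in particular if $\gamma\ge1$. Otherwise let $\bar a<\hat z$ solve $pG(\pi(\bar a))=\delta$. By (5.7) below, the problem is well posed exactly when

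$$\varepsilon>\Lambda(\bar a,0).$$

This critical spread is computed from (5.1) with $q=\delta$, without solving the nonlinear equation (3.5).

### 5.3. Verification

Suppose that $\Lambda(a,k)\le\varepsilon$, and let $V=u(f)$ be pasted at $b$. For a given strategy set

$$Y_t=e^{-qt}V(x_t,y_t)+\int_0^te^{-q\tau}\big[k\,u(c_\tau/k)-\beta\big]d\tau,$$

where $k\,u(c/k)$ is read as zero if $k=0$.

**PROPOSITION 3.** (i) *Suppose that on each bounded time interval $\ell_t$ is bounded below by a positive constant. Then $Y\le V(x,y)+N$ for a local martingale $N$ with $N_0=0$.*

(ii) *Suppose that $\Lambda(a,k)=\varepsilon$. Then the barrier strategy at $a<b$ with consumption (5.4) exists and is admissible. Under this strategy $Y$ is a martingale with $Y_0=V(x,y)$. If $k>0$ and $q>0$, then also $e^{-qt}\mathbf E[V(x_t,y_t)]\to0$.*

PROOF. (i) Itô's formula applies to $V(x_t,y_t)$. If $\sigma>0$, this is because $V$ is $C^2$. If $\sigma=0$, it follows by mollification, because $\nabla V$ is locally Lipschitz and $(x_t,y_t)$ has no continuous martingale part.

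Split each jump into the price move and the trade that follows it. Trades do not increase $\ell$, so the lower bound on $\ell$ also holds between these two steps. The nonpositive terms

$$V(x_{t-},y_{t-}e^{\Delta X_t})-V(x_{t-},y_{t-})-y_{t-}(e^{\Delta X_t}-1)V_y(x_{t-},y_{t-})$$

are therefore locally bounded. Their sum is locally integrable, and it is compensated by the integral term in $\mathcal L$. We obtain

$$Y_t=V(x,y)+N_t+\int_0^te^{-q\tau}\big[\mathcal LV-qV-\beta+k\,u(c_\tau/k)-c_\tau V_x\big]d\tau+D_t,\tag{5.6}$$

where $D$ collects the discounted changes of $V$ caused by trading, including at time zero.

By (4.2), $D\le0$. The bracket in (5.6) is at most $\mathcal HV$, which is nonpositive by Proposition 1.

(ii) At time zero, buy or sell until the position reaches the middle sector. This leaves $V$ unchanged. Let $Z_0=\log(y_0/x_0)$.

The Skorokhod map on $[a,b]$ is nonanticipating and Lipschitz in the uniform norm on càdlàg paths [13]. The function $A_h^{-1/\gamma}$ is Lipschitz on $[a,b]$. Picard iteration therefore gives a unique adapted solution of

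$$Z_t=Z_0+X_t+\int_0^tkA_h(Z_\tau)^{-1/\gamma}d\tau+P_t-U_t\in[a,b],$$

where $P$ and $U$ are nondecreasing and grow only when $Z=a$ and $Z=b$, respectively. The process $U$ is continuous, since $X$ has no positive jumps.

Define a positive finite-variation process $x$ by

$$(d\log x_t)^c=-kA_h(Z_t)^{-1/\gamma}dt-\pi(a)\,dP_t^c+w(b)\,dU_t,\qquad \frac{x_t}{x_{t-}}=\frac{1+e^{a-\Delta P_t}}{1+e^a},$$

and put $y_t=x_te^{Z_t}$. The product rule shows that (2.1) and (5.4) hold for $t>0$, with

$$dL^c=\pi(a)x\,dP^c,\qquad \Delta L=-\Delta x,\qquad (1-\varepsilon)\,dM=w(b)x\,dU.$$

Both positions are positive, so the strategy is admissible. In (5.6), both $D$ and the bracket vanish.

Write $f_t=f(x_t,y_t)$. Trading does not change $f_t$, and $Z$ stays in $[a,b]$. By Itô's formula and homogeneity, $\log f_t$ has bounded drift and bounded Gaussian coefficient. Its jumps are at most $C(|\Delta X_t|\wedge1)$ in size.

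Hence $\sup_{t\le T}|\log f_t|$ has all exponential moments, and $|\mathbf E\log f_t|\le C(1+t)$. Since $d\langle N\rangle_t\le Ce^{-2qt}f_t^{2p}dt$, the process $N$ is a martingale.

It remains to prove the last assertion. For $p=0$ it follows from the bound on $\mathbf E\log f_t$. For $p\ne0$, put $m(t)=e^{-qt}\mathbf E[f_t^p]$. The martingale property of $Y$ and (3.2) give

$$m(t)+k^\gamma\int_0^te^{-q\tau}\mathbf E[c_\tau^p]\,d\tau=m(0).$$

The ratio $c_t/f_t$ lies between two positive constants. So $m$ is nonincreasing and integrable, and it tends to zero. □

### 5.4. Proofs of Theorems 1 and 2

We need one further property of the spread, whose proof is given at the end of the section.

**LEMMA 5.** *If $a_n\to-\infty$ and $(k_n)$ is bounded, then $\Lambda(a_n,k_n)\to1$.*

PROOF OF THEOREM 1. By Proposition 2 and Lemma 5, there is a root $a<\hat z$ of $\Lambda(a,0)=\varepsilon$. For this root, $\beta=G(\pi(a))$ and

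$$Y_t=u\big(e^{-\beta t}f(x_t,y_t)\big).$$

Take any admissible strategy and add $\eta>0$ to its cash position. Proposition 3(i) applies, and $Y$ is bounded below on $[0,T]$. Hence $N$ is a supermartingale there. Since $f\ge\ell$,

$$\mathbf E\big[u(e^{-\beta T}\ell_T)\big]\le V(x+\eta,y).$$

Letting $\eta\downarrow0$ gives $\mathrm{CE}_T\le f(x,y)e^{\beta T}$.

Under the barrier strategy, $\mathbf E[Y_T]=V(x,y)$ by Proposition 3(ii). Also $\ell_T\ge(1-\varepsilon)f(x_T,y_T)$ by (4.2). This gives (5.2) with $\beta$ in place of $\beta_*$.

Thus $\beta_*=G(\pi(a))$, and the barrier strategy is optimal. As $G\circ\pi$ is strictly increasing on $(-\infty,\hat z]$, the root is unique. □

Uniqueness of the root, Proposition 2 and Lemma 5 together show that, for $a\le\hat z$,

$$\Lambda(a,0)<\varepsilon\iff a>a_*.\tag{5.7}$$

PROOF OF THEOREM 2. Suppose first that (5.3) holds. If $k(\hat z)\ge0$, let $\bar a=\hat z$. Otherwise $p>0$, and we let $\bar a<\hat z$ be the zero of $k(\cdot)$. In both cases $k(\cdot)$ is positive and bounded on $(-\infty,\bar a)$.

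We have $\Lambda(\bar a,k(\bar a))<\varepsilon$. In the first case this spread is zero. In the second case $G(\pi(\bar a))=\delta/p>\beta_*$, so (5.7) applies. Proposition 2 and Lemma 5 now yield $a<\bar a$ with $\Lambda(a,k(a))=\varepsilon$. For these parameters $q=\delta$.

Take an admissible strategy whose value is not $-\infty$, and add $\eta>0$ to its cash position. Let $\tau_n\uparrow\infty$ be bounded stopping times that localize $N$. Along the path $V\ge u(\eta)$, so Proposition 3(i) gives

$$\mathbf E\int_0^{\tau_n}e^{-\delta t}\big[k\,u(c_t/k)-\beta\big]dt+u(\eta)\,\mathbf E[e^{-\delta\tau_n}]\le V(x+\eta,y).$$

Let $n\to\infty$, using monotone convergence for the positive and negative parts of the integrand. Then let $\eta\downarrow0$. Since $k\,u(c/k)=k^\gamma u(c)+k\,u(1/k)$, we find

$$\mathbf E\int_0^\infty e^{-\delta t}u(c_t)\,dt\le k^{-\gamma}\Big[V(x,y)+\frac{\beta-k\,u(1/k)}{\delta}\Big].$$

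By Proposition 3(ii), equality holds for the barrier strategy with consumption (5.4). The right-hand side equals (5.5), because $\delta=p\beta+k$.

At $(x,y)=(1,0)$ we have $f=1$, and (5.5) is then strictly increasing in $a$. So $a$ is unique.

Suppose now that $\delta\le p\beta_*$. As $\delta$ and $\beta_*$ are positive, $0<p<1$. Divide the initial position into fractions $\theta_n=Cn^{-1/p}$, $n\ge1$, with $\sum\theta_n=1$. Invest the $n$th fraction according to Theorem 1 until time $n$. Then liquidate it, and consume the proceeds at a constant rate during $[n,n+1)$.

The combined strategy is admissible. By (5.2), for some $C'>0$,

$$\mathbf E\int_0^\infty e^{-\delta t}c_t^p\,dt\ge C'\sum_{n\ge1}\frac{e^{(p\beta_*-\delta)n}}{n}=\infty.$$

Hence $v_*=\infty$. □

PROOF OF LEMMA 5. If the assertion fails, there is a subsequence along which $k_n\to k$ and $\Lambda(a_n,k_n)\le\varepsilon$ for some $\varepsilon\in(0,1)$. We work in the market with this spread.

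Start from $(1,0)$, invest $\theta\in(0,1)$ in the stock and never trade again. Consume at the rate $c_t=k_nx_t$. Then

$$x_t=(1-\theta)e^{-k_nt},\qquad y_t=\theta e^{X_t}.$$

The process $Y$ of the $n$th candidate is bounded below on $[0,T]$. So Proposition 3(i) gives $\mathbf E[Y_T]\le V_n(1,0)=0$.

Use $V_n\ge u(\ell)$ and let $n\to\infty$, so that $\beta_n\to-k$ and $q_n\to\gamma k$. We obtain

$$e^{-\gamma kT}\,\mathbf E\,u\big((1-\theta)e^{-kT}+(1-\varepsilon)\theta e^{X_T}\big)+k\int_0^Te^{-\gamma kt}\big[u\big((1-\theta)e^{-kt}\big)+1\big]dt\le0.$$

The left-hand side vanishes at $\theta=0$, and its right derivative there is $(1-\varepsilon)e^{\mu T}-1$. Since $\mu>0$, this derivative is positive for large $T$, a contradiction. □

## 6. Examples

### 6.1. Jump-diffusion with exponential jumps

Let $\sigma>0$ and $\nu(d\xi)=\sum_{i=1}^n\lambda_i\alpha_ie^{\alpha_i\xi}d\xi$, with $\lambda_i>0$ and distinct $\alpha_i>0$. Then $\psi$ is rational. If the $n+2$ roots $\theta_j$ of $\psi(\theta)=q$ are distinct, partial fractions give

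$$W^{(q)}(t)=\sum_j\frac{e^{\theta_jt}}{\psi'(\theta_j)}.$$

Thus (5.1) is a finite sum of ordinary integrals. The case $n=0$ is the model (1.1), for which the identity $\beta_*=G(\pi(a_*))$ appears in [10].

### 6.2. Uniformly distributed crashes

Let the price grow at a constant rate $\mathrm d$ between crashes. Crashes arrive at rate $\lambda$, and each multiplies the price by an independent uniform variable on $(0,1)$. Then $\sigma=0$, $\nu(d\xi)=\lambda e^\xi d\xi$ and $\mu=\mathrm d-\lambda/2$.

For logarithmic utility,

$$G(\pi)=\mathrm d\,\pi-\lambda-\lambda\,\frac{1-\pi}{\pi}\log(1-\pi).$$

Since $G'(1-)=-\infty$, condition (2.4) holds exactly when $\mu>0$.

In the long-run problem $w=h'$. Differentiating (3.4) and eliminating the integral gives

$$\mathrm d\cdot w'=(\lambda-\mathrm d)w+\beta_*\quad\text{for }z>a_*.$$

Put $\pi_-=\pi(a_*)$, so that $\beta_*=G(\pi_-)$. The right-hand side is positive at $w=\pi_-$, because $-\log(1-\pi_-)>\pi_-$. Hence $w$ is increasing.

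Since $s=e^{-z}w/(1-w)$, the derivative $s'$ has the sign of $\mathrm d\,w^2-2\mu w+\beta_*$. So $w(b_*)$ is the larger root of this quadratic,

$$w_+=\frac{\mu+\sqrt{\mu^2-\mathrm d\,\beta_*}}{\mathrm d}.$$

It follows that

$$b_*-a_*=\frac{\mathrm d}{\lambda-\mathrm d}\log\frac{(\lambda-\mathrm d)w_++\beta_*}{(\lambda-\mathrm d)\pi_-+\beta_*},\qquad 1-\varepsilon=e^{-b_*}\frac{w_+}{1-w_+}.$$

For $\lambda=\mathrm d$ the first formula is read as its limit. The growth rate, both barriers and the spread are thus elementary functions of the single parameter $\pi_-$.

### 6.3. Small spreads

Put $\Delta=\hat z-a_*$, $H=|G''(\hat\pi)|$ and $\varpi=\hat\pi(1-\hat\pi)$.

**COROLLARY 1.** *Suppose that $W$ is regularly varying at zero with index $\alpha-1$, where $1\le\alpha\le2$. As $\varepsilon\downarrow0$, we have $\Delta\to0$ and*

$$\varepsilon\sim\frac{\alpha^{\alpha-1}}{\alpha+1}H\varpi\,\Delta^2W(\Delta),\qquad \frac{b_*-\hat z}{\Delta}\to\alpha-1,\qquad G(\hat\pi)-\beta_*\sim\tfrac12H\varpi^2\Delta^2.$$

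PROOF. Proposition 2 and (5.7) give $\Delta\to0$. The third relation is then Taylor's formula.

Let $\phi=h-g$. Uniformly for $0<t\le3\Delta$,

$$r'(a_*+t)=C_0(\Delta-t)+O(\Delta^2),\qquad C_0=(1-\hat\pi)^{-p}H\varpi^2.$$

The identity $W^{(q)}=W+qW*W^{(q)}$ shows that $dW^{(q)}(t)=dW(t)+O(W(t))\,dt$ near zero. Differentiating (5.1) twice therefore gives

$$\phi''(a_*+t)=-C_0\Big[\Delta W(t)-\int_0^tW(\tau)\,d\tau\Big]+O(\Delta^2W(t)).$$

In particular, $|\phi|+|\phi'|=O(\Delta^2W(t))$.

By Karamata's theorem [4], $\int_0^tW(\tau)\,d\tau\sim tW(t)/\alpha$. Using (4.3) with $z_0=a_*$, we get

$$s'(a_*+t)=-H\varpi\,W(t)\big[\Delta-t/\alpha+o(\Delta)\big],$$

uniformly in the same range. Hence $b_*-a_*\sim\alpha\Delta$, which is the second relation. Finally,

$$\varepsilon=-\int_{a_*}^{b_*}s'(z)\,dz\sim H\varpi\,\Delta^2W(\Delta)\int_0^\alpha\tau^{\alpha-1}(1-\tau/\alpha)\,d\tau,$$

and the last integral equals $\alpha^{\alpha-1}/(\alpha+1)$. □

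If $\sigma>0$, then $\alpha=2$ and

$$\Delta\sim\Big(\frac{3\sigma^2\varepsilon}{4H\varpi}\Big)^{1/3}.$$

The loss $G(\hat\pi)-\beta_*$ is of order $\varepsilon^{2/3}$. For $\nu=0$ this agrees with the leading term in [10].

If $\psi(\theta)\sim C\theta^\alpha$ at infinity with $1<\alpha<2$, the loss is of order $\varepsilon^{2/(1+\alpha)}$. The no-trade interval is then asymmetric about $\hat z$ already at leading order. Rates governed by the index of the small jumps were found for a hedging problem by Rosenbaum and Tankov [18].

If $X$ has bounded variation, then $\alpha=1$ and the loss is linear in the spread:

$$G(\hat\pi)-\beta_*\sim\mathrm d\,\hat\pi(1-\hat\pi)\,\varepsilon.$$

## References

[1] Avram, F., Palmowski, Z. and Pistorius, M. R. (2007). On the optimal dividend problem for a spectrally negative Lévy process. *Ann. Appl. Probab.* **17** 156–180.

[2] Avram, F., Palmowski, Z. and Pistorius, M. R. (2015). On Gerber–Shiu functions and optimal dividend distribution for a Lévy risk process in the presence of a penalty function. *Ann. Appl. Probab.* **25** 1868–1935.

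[3] Benth, F. E., Karlsen, K. H. and Reikvam, K. (2002). Portfolio optimization in a Lévy market with intertemporal substitution and transaction costs. *Stoch. Stoch. Rep.* **74** 517–569.

[4] Bingham, N. H., Goldie, C. M. and Teugels, J. L. (1987). *Regular Variation.* Cambridge Univ. Press.

[5] Choi, J. H., Sîrbu, M. and Žitković, G. (2013). Shadow prices and well-posedness in the problem of optimal investment and consumption with transaction costs. *SIAM J. Control Optim.* **51** 4414–4449.

[6] Davis, M. H. A. and Norman, A. R. (1990). Portfolio selection with transaction costs. *Math. Oper. Res.* **15** 676–713.

[7] De Vallière, D., Kabanov, Yu. and Lépinette, E. (2016). Consumption-investment problem with transaction costs for Lévy-driven price processes. *Finance Stoch.* **20** 705–740.

[8] Dumas, B. and Luciano, E. (1991). An exact solution to a dynamic portfolio choice problem under transactions costs. *J. Finance* **46** 577–595.

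[9] Framstad, N. C., Øksendal, B. and Sulem, A. (2001). Optimal consumption and portfolio in a jump diffusion market with proportional transaction costs. *J. Math. Econom.* **35** 233–257.

[10] Gerhold, S., Guasoni, P., Muhle-Karbe, J. and Schachermayer, W. (2014). Transaction costs, trading volume, and the liquidity premium. *Finance Stoch.* **18** 1–37.

[11] Hobson, D., Tse, A. S. L. and Zhu, Y. (2019). Optimal consumption and investment under transaction costs. *Math. Finance* **29** 483–506.

[12] Jelito, D. and Stettner, Ł. (2026). Long-run risk-sensitive portfolio optimisation with proportional transaction costs and log Lévy asset prices. arXiv:2608.18676.

[13] Kruk, Ł., Lehoczky, J., Ramanan, K. and Shreve, S. (2007). An explicit formula for the Skorokhod map on $[0,a]$. *Ann. Probab.* **35** 1740–1768.

[14] Kyprianou, A. E. (2014). *Fluctuations of Lévy Processes with Applications*, 2nd ed. Springer.

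[15] Lépinette, E. and Tran, T. Q. (2020). Consumption-investment optimization problem in a Lévy financial model with transaction costs and làdlàg strategies. *Math. Financ. Econ.* **14** 399–431.

[16] Magill, M. J. P. and Constantinides, G. M. (1976). Portfolio selection with transactions costs. *J. Econom. Theory* **13** 245–263.

[17] Merton, R. C. (1971). Optimum consumption and portfolio rules in a continuous-time model. *J. Econom. Theory* **3** 373–413.

[18] Rosenbaum, M. and Tankov, P. (2014). Asymptotically optimal discretization of hedging strategies with jumps. *Ann. Appl. Probab.* **24** 1002–1048.

[19] Shreve, S. E. and Soner, H. M. (1994). Optimal investment and consumption with transaction costs. *Ann. Appl. Probab.* **4** 609–692.

[20] Taksar, M., Klass, M. J. and Assaf, D. (1988). A diffusion model for optimal portfolio selection in the presence of brokerage fees. *Math. Oper. Res.* **13** 277–294.
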